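# Which control systems have symbolic models? Exact stability conditions, precision and size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pola and Tabuada proved that an incrementally globally asymptotically stable (δ‑GAS) system with disturbances has, for each precision ε and some sampling time τ, a countable alternatingly ε‑bisimilar model. We show that no convergence of trajectories is needed. Incremental *Lyapunov* stability suffices, for every τ and for both players at once.

We then prove converse theorems for accessible systems and input‑preserving models. Countable models of every precision exist if and only if the system is incrementally Lyapunov stable. Finite ones exist on bounded sets if and only if a semiglobal form of δ‑GAS holds. We also give bounds, with optimal constants, on the best precision of a finite model. For exponentially contracting, locally fully actuated systems on ℝⁿ, we show that the least number of states is Θ((ετ)⁻ⁿ).

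## 1. Previous results

Building on [PGT], Pola and Tabuada [PT, Theorem 4.1] proved the following.

> If Σ is δ‑GAS and its control and disturbance sets are compact, then for every ε > 0 there are a τ > 0 and a countable transition system that is alternatingly ε‑approximately (AεA) bisimilar to the τ‑sampled system.

They obtained a model valid for both players only for linear systems.

**Sufficient conditions.** Girard, Pola and Tabuada [GPT] allow every sampling time for switched systems with a suitable δ‑GAS Lyapunov function. Borri, Pola and Di Benedetto [BPD] construct AεA‑bisimilar models effectively for every τ, and their models are finite on bounded state spaces. They assume a δ‑ISS Lyapunov function, piecewise constant controls and Lipschitz disturbances. Without stability, one‑sided simulations are available [ZPMT], as are pairs of upper and lower abstractions for monotone systems [SMMGA]. In the recent accounts [SMMGA, Sur], the general bisimulation results still rest on asymptotic incremental stability.

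**Necessary conditions.** Pola and Tabuada remark that δ‑GAS is "not far from also being necessary" and give the example ẋ = x. Fan and Tarraf [FT] show that certain exact finite bisimulations of discrete‑time linear systems force spectral radius at most 1. I know of no nonlinear converse theorem.

**Size.** For exponentially contracting systems, grids as in [GPT] use O((ετ)⁻ⁿ) states, whereas covering the state space only forces Ω(ε⁻ⁿ). Rate–distortion lower bounds for abstractions of autonomous systems appear in [DG].

## 2. Definitions and results

### 2.1 Systems

Throughout, ‖·‖ is the maximum norm and Σ is the system

$$\dot x=f(x,u,v),\qquad x\in\mathbb R^n,\quad (u,v)\in W=U\times V .$$

The set W is compact and nonempty. The map f is continuous, and locally Lipschitz in x uniformly on W. The system is forward complete.

An *input* is any measurable w: [0,t) → W. Its duration is ℓ(w) = t ≥ 0, and φ_w is its endpoint map. Concatenation is written so that $\varphi_{ww'}=\varphi_{w'}\circ\varphi_w$. Each φ_w is continuous and injective, hence open. By [LSW, Proposition 5.1] and Gronwall's inequality:

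**(F)** On each bounded set, the maps φ_w with ℓ(w) ≤ T are uniformly bounded and uniformly Lipschitz, for every T < ∞.

Given τ > 0, a *letter* is an input of duration τ. A *word* is a finite, possibly empty, concatenation of letters. Put

$$\rho(x,y)=\sup_{\text{inputs }w}\|\varphi_wx-\varphi_wy\|,\qquad \rho_\tau(x,y)=\sup_{\text{words }w}\|\varphi_wx-\varphi_wy\| .$$

These are metrics, possibly taking the value ∞, and ‖x−y‖ ≤ ρ_τ(x,y) ≤ ρ(x,y). Every φ_w is 1‑Lipschitz for ρ. If w is a word, φ_w is also 1‑Lipschitz for ρ_τ.

We call Σ **incrementally Lyapunov stable (ILS)** if ρ(x,y) → 0 as y → x, for every x. "ILS on X" restricts x and y to X. No decay is required. Integrators, forced undamped harmonic oscillators and all systems that are nonexpansive in some norm are ILS.

A nonempty set X is *invariant* if φ_w(X) ⊂ X for all w. For compact invariant X define

$$\Delta(X)=\lim_{t\to\infty}\ \sup_{\ell(w)=t}\operatorname{diam}\varphi_w(X).$$

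The supremum is nonincreasing in t, because $\varphi_{ww'}(X)\subset\varphi_{w'}(X)$.

We call Σ **convergent** if every bounded set lies in a compact invariant X with Δ(X) = 0. Lemma 2 shows that

$$\delta\text{-GAS}\ \Longrightarrow\ \text{convergent}\ \Longrightarrow\ \text{ILS}.$$

The converse theorems use accessibility. Put

$$R(t,x)=\{\varphi_wx:\ell(w)=t\},\qquad R^-(t,z)=\{x:z\in R(t,x)\}.$$

- An invariant set X is **accessible** if R(t,x) has nonempty interior relative to X for all x ∈ X and t > 0.
- Σ is **forward accessible** if ℝⁿ is accessible. Every invariant set is then accessible.
- Σ is **backward accessible** if for each compact K there is t > 0 such that R⁻(t,z) has nonempty interior for all z ∈ K.

Both properties of Σ hold for smooth systems under the standard strong accessibility rank condition [SJ, Kr]. They also hold if f = f₀(x,u) + v and V has interior in ℝⁿ.

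### 2.2 Models

A *model* consists of a state set Q, label sets 𝒜 and ℬ, a transition map g: Q×𝒜×ℬ → Q and an output map H: Q → ℝⁿ. It is countable (finite) if Q, 𝒜 and ℬ are.

It is **AεA bisimilar** to the τ‑sampled system on Y ⊂ ℝⁿ if there is a relation ℛ ⊂ Y×Q, with both projections onto, such that every (x,q) ∈ ℛ satisfies two conditions. First, ‖x−H(q)‖ ≤ ε. Second, the statement

$$(\varphi_{(u,v)}x,\ g(q,a,b))\in\mathcal R$$

holds under each of the prefixes ∀u∃a∀b∃v and ∀a∃u∀v∃b. Here u and v range over signals of duration τ. For Y = ℝⁿ this is the notion of [PT].

The bisimulation is **two‑player** if the statement also holds under ∀v∃b∀a∃u and ∀b∃v∀u∃a.

All our models come from a stronger, input‑preserving object.

**Definition.** A **(τ,ε)‑tracker** for K ⊂ ℝⁿ is a deterministic automaton that reads letters, with state set Q, transition map δ, initialization ι: K → Q and output H: Q → ℝⁿ, such that

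$$\|\varphi_wx-H(\delta(\iota x,w))\|\le\varepsilon\qquad\text{for all }x\in K\text{ and all words }w .$$

It is countable (finite) if Q is. It is *finitely branching* if each state has finitely many successors.

Trackers are equivalent to the label‑preserving ε‑approximate bisimulations of Girard and Pappas [GP], which are also used in [GPT]. A tracker is such a bisimilar system. Conversely, suppose x is related to q by such a bisimulation. Then q has a w‑successor for every letter w, and every such successor is related to φ_w x. Choosing one for each (q,w) gives a tracker with no additional states.

### 2.3 New results

**Theorem 1 (countable models).**

(a) If Σ is ILS, then for **all** τ, ε > 0 there is a countable, finitely branching (τ,ε)‑tracker for ℝⁿ. There is also a countable model that is two‑player AεA bisimilar to the τ‑sampled system on ℝⁿ.

(b) If Σ is backward accessible and has a countable (τ,ε)‑tracker for ℝⁿ, then $\limsup_{y\to x}\rho(x,y)\le2\varepsilon$ for all x.

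Hence a backward accessible system is ILS if and only if, for every ε, it has a countable (τ,ε)‑tracker for ℝⁿ for some τ.

Part (a) weakens the hypothesis of the Pola–Tabuada theorem and strengthens its conclusion.

**Theorem 2 (precision of finite models).** Let X be compact and invariant, and let τ > 0.

(a) If ε > Δ(X)/2, there is a finite (τ,ε)‑tracker for X.

(b) Suppose X is connected and accessible, and Σ is ILS on X. Then every finite (τ,ε)‑tracker for X has ε ≥ Δ(X)/4.

Neither constant can be improved.

**Theorem 3 (existence of finite models).**

(a) If Σ is convergent, every bounded set lies in a compact invariant set that has, for all τ and ε, a finite (τ,ε)‑tracker and a finite two‑player AεA‑bisimilar model.

(b) Let Σ be forward accessible. If for every bounded K and every ε there is a finite (τ,ε)‑tracker for K for some τ, then Σ is convergent.

(c) Let X be compact and invariant, and let π: X → ℝᵏ be continuous and constant along trajectories. If every nonempty fibre of π has Δ = 0, then X has finite (τ,ε)‑trackers for all τ and ε. The converse holds if the fibres are connected and accessible.

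Part (c) covers systems with conservation laws. An example is the pair of tanks ẋ₁ = −ux₁ + vx₂ = −ẋ₂, with u, v ∈ [1,2] and π = x₁ + x₂, on the triangle x₁, x₂ ≥ 0, π ≤ 1. This system is not δ‑GAS.

**Theorem 4 (size).** Let X be compact and invariant, and let L > 0 be a Lipschitz constant of f in x on X×W. Let Z be compact and let r, ν > 0. Assume that every x within distance r of Z lies in X and satisfies f(x,W) ⊃ [−ν,ν]ⁿ. Put κ = (exp(Lτ) − 1)ε.

If nε ≤ r and nκ < ντ, every (τ,ε)‑tracker for X has at least

$$\operatorname{vol}(Z)\,(6\kappa)^{-n}$$

states.

Suppose also that vol(Z) > 0 and that ‖φ_w x − φ_w y‖ ≤ C exp(−λℓ(w))‖x−y‖ on X, for some C, λ > 0. Then the least number of states is Θ((ετ)⁻ⁿ), uniformly for τ ≤ 1 and small ε.

**Scope.** The sufficiency results hold in the sense of [PT]. The nonlinear converses and lower bounds concern trackers. Section 8 shows that Theorems 1(b) and 3(b) fail for arbitrary AεA bisimulations, and also fail without accessibility. It also shows that, for linear systems, ILS is necessary even for arbitrary AεA bisimulations.

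## 3. Preliminaries

The *cell* of a tracker state q is

$$X_q=\{\varphi_wx:\ x\in K,\ w\text{ a word},\ \delta(\iota x,w)=q\}.$$

We discard states with empty cells. The cells cover K. Each X_q lies in the closed ε‑ball around H(q), and $\varphi_w(X_q)\subset X_{\delta(q,w)}$ for every word w. By continuity of φ_w,

$$\rho_\tau(x,y)\le2\varepsilon\qquad\text{for all }x,y\in\overline{X_q}.\tag{1}$$

**Lemma 1.** A countable, finitely branching (τ,ε)‑tracker yields a countable model with the same states that is two‑player AεA bisimilar to the sampled system on $\bigcup_qX_q$. If the tracker is finite, so is the model.

*Proof.* We realize both players' possible outcome sets by one finite matrix, in the spirit of [BBE].

Fix q and identify its finite set of successors with ℤ/m. Call a set $\{\delta(q,(u,v)):v\}$, with u fixed, a *row*. Call a set $\{\delta(q,(u,v)):u\}$, with v fixed, a *column*. There are finitely many rows and columns. Each row meets each column. The rows cover ℤ/m, and so do the columns.

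Take control labels (P,i) and disturbance labels (P′,j), where P is a row, P′ is a column and i, j ∈ ℤ/m. Define g(q,(P,i),(P′,j)) to be i+j if i+j ∈ P∩P′. Otherwise let it be a fixed element of P∩P′.

The set of outcomes of (P,i) is exactly P. Indeed, all outcomes lie in P, and p ∈ P is obtained from any column P′ containing p with j = p−i. Likewise, the set of outcomes of (P′,j) is exactly P′.

To make the labels independent of q, fix surjections from ℕ onto each of these finite label sets. If Q is finite, use a sufficiently large finite set in place of ℕ.

Let ℛ = {(x,q) : x ∈ X_q}. Match each u with a control label having the same row, and conversely. Match each v with a disturbance label having the same column, and conversely. Since $\varphi_{(u,v)}x\in X_{\delta(q,(u,v))}$, all four quantifier conditions hold. ∎

**Lemma 2.** δ‑GAS implies convergent, and convergent implies ILS.

*Proof.* δ‑GAS means that ‖φ_w x − φ_w y‖ ≤ β(‖x−y‖, ℓ(w)) for some 𝒦ℒ function β. Choose T > 0 with β(1,T) ≤ 1/2. Cut the segment [0,x] into ⌈‖x‖⌉ pieces of length at most 1. For ℓ(w) = T this gives

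$$\|\varphi_wx\|\le\tfrac12(\|x\|+1)+C_0,\qquad C_0=\sup_{\ell(w)=T}\|\varphi_w0\|<\infty .$$

So every ball about 0 of radius at least 1+2C₀ is mapped into itself at time T. By (F), the trajectories starting in such a ball are uniformly bounded. The closure X of their union is compact and invariant, and Δ(X) ≤ lim β(diam X, t) = 0.

Now let Σ be convergent. Take a compact invariant X that contains a ball around x and has Δ(X) = 0. Given γ > 0, all sufficiently long inputs satisfy diam φ_w(X) ≤ γ. By (F), the shorter inputs satisfy ‖φ_w x − φ_w y‖ ≤ γ once y is close to x. ∎

## 4. Countable models: proof of Theorem 1

**(a)** Let γ > 0. By ILS, each point p has a neighbourhood on which ρ(p,·) ≤ γ. Finitely many of these neighbourhoods cover each closed unit cube. So there is a map r_γ: ℝⁿ → ℝⁿ that takes finitely many values on each bounded set and satisfies ρ(x, r_γ x) ≤ γ.

Put $\gamma_k=2^{-k-1}\varepsilon$. Take as states the pairs (k,p), with k ≥ 0 and p in the range of $r_{\gamma_k}$. Define

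$$\iota x=(0,r_{\gamma_0}x),\qquad\delta((k,p),w)=(k+1,\ r_{\gamma_{k+1}}\varphi_wp),\qquad H(k,p)=p .$$

This automaton is countable, and it is finitely branching by (F).

Let x_k be the true state and (k,p_k) the automaton state after k letters. Since φ_w is 1‑Lipschitz for ρ,

$$\rho(x_{k+1},p_{k+1})\le\rho(x_k,p_k)+\gamma_{k+1}.$$

Hence $\|x_k-p_k\|\le\sum_j\gamma_j=\varepsilon$. Lemma 1 supplies the model.

**(b)** Backward accessibility spreads sensitivity at one point to an open set, where Baire's theorem applies. A related category argument links separability to non‑sensitivity in topological dynamics [GM].

Suppose that y_j → x and $\|\varphi_{w_j}x-\varphi_{w_j}y_j\|>2\varepsilon$ for some inputs w_j. By (F), ℓ(w_j) → ∞.

Let K be the closure of $\bigcup_{s\le\tau}R(s,x)$, which is compact. Take t from backward accessibility for K. For large j, split w_j = w_j′w_j″ so that

$$\ell(w_j')<\tau,\qquad t+\ell(w_j'')\in\tau\mathbb Z .$$

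By (F), along a subsequence, $x_j'=\varphi_{w_j'}x$ and $y_j'=\varphi_{w_j'}y_j$ converge to the same point z ∈ K.

The countably many closed sets $\overline{X_q}$ cover the nonempty interior of R⁻(t,z). By Baire's theorem, one of them contains a nonempty open set O ⊂ R⁻(t,z).

Choose an input w of duration t that steers some point of O to z. Then φ_w(O) is a neighbourhood of z. For large j we can therefore write x_j′ = φ_w a and y_j′ = φ_w b with a, b ∈ O. The input ww_j″ is a word, and it separates a and b by more than 2ε. This contradicts (1). ∎

## 5. Precision of finite models: proof of Theorem 2

Write Δ = Δ(X).

### 5.1 Upper bound

We adapt the idea of using recent inputs as states [LGG, ZTA]. Put γ = ε − Δ/2. Choose N ≥ 1 such that diam φ_w(X) ≤ Δ+γ for all words w of N letters. Let Λ ≥ 1 be a common Lipschitz constant of the letter maps on X. Choose η > 0 with $(N+1)\Lambda^N\eta\le\gamma/2$.

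By Arzelà–Ascoli, there is a rounding w ↦ ŵ of letters, with finite range, such that $\|\varphi_w-\varphi_{\hat w}\|\le\eta$ on X. Extend it to words letter by letter. Choose also a rounding $x\mapsto\hat x\in X$, with finite range and error at most η.

For a word w of at most N letters, both $\varphi_{\hat w}x$ and $\varphi_{\hat w}\hat x$ lie within γ/2 of φ_w x. The automaton has two phases.

- While it has read fewer than N letters, it stores $(\hat x,\hat w)$ and outputs $\varphi_{\hat w}\hat x$. The error is at most γ/2.
- Afterwards it stores only the rounding ŵ of the last N letters. It outputs the centre of the smallest coordinate box containing $\varphi_{\hat w}(X)$. The true state N steps earlier was in X, so the error is at most γ/2 + (Δ+γ)/2 = ε. ∎

### 5.2 Lower bound

We use two classical facts about a nonempty compact Hausdorff topological semigroup T [Nu].

**(S1)** T contains an idempotent.

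**(S2)** T contains an idempotent e′ such that e′Te′ is a group with identity e′.

To derive (S2) from (S1), take an idempotent e′ in a minimal closed left ideal J. For g ∈ e′Te′, the closed left ideal Tg lies in J, so it equals J. Thus hg = e′ for some h ∈ T, and e′he′ is a left inverse of g. A monoid in which every element has a left inverse is a group.

Fix a (τ,ε)‑tracker for X with M states, and let d be the restriction of ρ_τ to X. Since Σ is ILS on X, both ρ and d induce the usual topology on X.

The 1‑Lipschitz self‑maps of (X,d) form a compact semigroup under composition, with metric D(a,b) = sup_x d(ax,bx). This metric satisfies

$$D(ab,a'b')\le D(a,a')+D(b,b').\tag{2}$$

Let S be the closure of the set of word maps φ_w|_X. Let S_∞ be the set of limits of word maps whose durations tend to infinity. Both are nonempty compact semigroups.

**Step 1. Some idempotent e ∈ S_∞ satisfies diam_d e(X) ≥ Δ.**

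By compactness, there is s ∈ S_∞ with diam s(X) = Δ. Cutting words near the middle and passing to subsequences shows that every element of S_∞ is a product of two elements of S_∞.

Write s = a₁b₁, b₁ = a₂b₂, and so on, with all factors in S_∞. Put p_k = a₁⋯a_k, so that s = p_k b_k. Choose k₁ < k₂ < ⋯ with $p_{k_i}\to p$ and $b_{k_i}\to b$. Any limit point a of the products $a_{k_i+1}\cdots a_{k_{i+1}}$ satisfies pa = p.

So {a ∈ S_∞ : pa = p} is a nonempty compact semigroup. By (S1) it contains an idempotent e. Then s = pb = peb. Since p is 1‑Lipschitz for d,

$$\Delta\le\operatorname{diam}_d\,peb(X)\le\operatorname{diam}_d\,e(X).$$

Now fix γ > 0. Put 𝒩 = {c ∈ S : D(c,e) < γ}, and let T be the closed semigroup generated by 𝒩.

**Step 2. Every c ∈ T satisfies D(c,e) ≤ 2ε + Mγ.**

This is where finiteness is used. Word maps are dense in the relatively open set 𝒩. So it suffices to treat $c=\varphi_{w_1\cdots w_k}$, where each w_i is a word with $\varphi_{w_i}\in\mathcal N$.

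Fix x ∈ X, and let q_i = δ(ιx, w₁⋯w_i) for 1 ≤ i ≤ k. Whenever q_i = q_j with i < j, delete the blocks $w_{i+1},\dots,w_j$. This does not change the final state. After repeating the deletion we are left with m blocks, where 1 ≤ m ≤ M. Let c′ be their product.

The points cx and c′x lie in the same cell, so d(cx,c′x) ≤ 2ε by (1). Since eᵐ = e, inequality (2) gives D(c′,e) ≤ Mγ. The claim follows.

**Step 3. For every x ∈ X, the set 𝒩x = {cx : c ∈ 𝒩} has nonempty interior in X.**

Let F bound ‖f‖ on X×W. By uniform continuity of d, choose t > 0 such that ‖y−y′‖ ≤ 2Ft implies d(y,y′) ≤ γ/2.

Take words w_j with $\varphi_{w_j}\to e$ and ℓ(w_j) → ∞. Let $w_j^-$ be w_j with its last t time units removed. The maps $\varphi_{w_j^-}$ are 1‑Lipschitz for ρ, so a subsequence converges uniformly to a map h: X → X. We have ‖hy−ey‖ ≤ Ft for all y.

Let w be any input of duration t. Each $w_j^-w$ is a word, so φ_w h ∈ S. Also ‖φ_w hy − ey‖ ≤ 2Ft for all y, so φ_w h ∈ 𝒩. Therefore 𝒩x ⊃ R(t,hx), which has nonempty interior because X is accessible.

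**Step 4. Conclusion.**

By (S2), choose an idempotent e′ ∈ T such that G = e′Te′ is a group. This group is compact. It acts on e′(X) by 1‑Lipschitz maps with 1‑Lipschitz inverses, hence by d‑isometries.

Fix x₁, x₂ ∈ X and define a continuous function on X by

$$\psi(y)=\min_{g\in G}d(e'y,\ ge'x_1).$$

For c ∈ 𝒩 we have e′(ce′y) = (e′ce′)(e′y), with e′ce′ ∈ G. Hence ψ(ce′y) = ψ(y). So the level set of ψ through y contains 𝒩e′y, and by Step 3 it has nonempty interior.

Since X is separable, ψ takes only countably many values. Since X is connected, ψ is constant. Thus ψ(x₂) = ψ(x₁) = 0, which means e′x₂ = ge′x₁ for some g ∈ G.

Both e′ and ge′ belong to T. Step 2 now gives

$$d(ex_1,ex_2)\le d(ex_1,ge'x_1)+d(e'x_2,ex_2)\le4\varepsilon+2M\gamma .$$

Neither e nor M depends on γ. Letting γ → 0 and using Step 1, we obtain Δ ≤ 4ε. ∎

### 5.3 Both constants are optimal

Consider ẋ = u(v−x) on X = [−1,1], with U = [0,1], V = [−a,a] and 0 < a ≤ 1.

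Differences of solutions are multiplied by exp(−∫u). So the system is ILS and Δ(X) = 2. Fixing v ≠ x and varying a constant u shows that X is accessible.

The intervals [−1,a] and [−a,1] are invariant. They give a two‑state tracker of precision (1+a)/2, which tends to Δ/4 as a → 0.

Now take a = 1 and any tracker with M states. Start at x = −1 and repeat the letter u ≡ θ > 0, v ≡ 1. Then x_k = 1 − 2exp(−θkτ). Some automaton state visited at a time i ≤ M recurs infinitely often, so its cell has diameter at least 2exp(−θMτ). Letting θ → 0 gives ε ≥ 1 = Δ/2. ∎

## 6. Existence of finite models: proof of Theorem 3

**Lemma 3.** Let X be compact and invariant. If for every ε there is a finite (τ,ε)‑tracker for X for some τ, then Σ is ILS on X.

*Proof.* Fix such a tracker, with M states. Let Λ be a common Lipschitz constant on X of the maps φ_w with ℓ(w) ≤ M²τ.

Take x, y ∈ X and any input w′w, where ℓ(w′) < τ and w is a word. Put $x'=\varphi_{w'}x$ and $y'=\varphi_{w'}y$. Run two copies of the automaton on w, from the pair (ιx′, ιy′). Deleting loops of this pair gives a word $\tilde w$, with fewer than M² letters, that reaches the same final pair.

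Then $\varphi_wx'$ and $\varphi_{\tilde w}x'$ lie in one cell, and so do $\varphi_wy'$ and $\varphi_{\tilde w}y'$. Hence

$$\|\varphi_{w'w}x-\varphi_{w'w}y\|\le4\varepsilon+\|\varphi_{w'\tilde w}x-\varphi_{w'\tilde w}y\|\le4\varepsilon+\Lambda\|x-y\| .$$

So $\limsup_{y\to x}\rho(x,y)\le4\varepsilon$ within X, for every ε. ∎

**(a)** Apply Theorem 2(a) and Lemma 1.

**(b)** Let K be a closed ball. A finite tracker for K bounds all trajectories from K at the sampling instants. By (F), they are uniformly bounded at all times. The closure X of their union is compact, connected, invariant and accessible.

By hypothesis, X has finite trackers of every precision. Lemma 3 shows that Σ is ILS on X. Theorem 2(b) then gives Δ(X) ≤ 4ε for every ε. As Δ(X) does not depend on τ, it is 0.

**(c)** Fix τ, ε and c ∈ π(X). Choose t such that diam φ_w(π⁻¹(c)) ≤ ε whenever ℓ(w) = t.

The compact invariant sets Y_r = {x ∈ X : ‖πx−c‖ ≤ r} decrease to π⁻¹(c) as r → 0, and so converge to it in the Hausdorff metric. By (F), Δ(Y_r) < 2ε for some r > 0. Theorem 2(a) gives a finite (τ,ε)‑tracker for this Y_r.

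Finitely many such sets cover X. The disjoint union of their trackers is a tracker for X.

For the converse, restrict the trackers to a fibre and apply Lemma 3 and Theorem 2(b). ∎

## 7. Size: proof of Theorem 4

We label states by boxes and use a potential function. Similar labellings are used in lower bounds for deterministic approximate counting [Wa].

We may assume that the tracker has a finite number M of states. Let the smallest closed coordinate box containing X_q have centre c(q) and half‑widths h_i(q) ≤ ε.

**One‑step estimate.** Suppose c = c(q) lies in X. Let w be a letter, and put y = φ_w c and q′ = δ(q,w). For x ∈ X_q, Gronwall's inequality gives

$$\|(\varphi_wx-y)-(x-c)\|\le\int_0^\tau L\exp(Ls)\,\varepsilon\,ds=\kappa .$$

Since $\varphi_w(X_q)\subset X_{q'}$, taking the supremum and infimum of coordinate i gives

$$c_i(q')+h_i(q')\ge y_i+h_i(q)-\kappa,\qquad c_i(q')-h_i(q')\le y_i-h_i(q)+\kappa .$$

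Therefore

$$|c_i(q')-y_i|\le h_i(q')-h_i(q)+\kappa .\tag{3}$$

**Every point of Z is close to a centre.** Fix z ∈ Z and choose a state q that minimizes

$$P(q)=\sum_{i=1}^n\big(|c_i(q)-z_i|-h_i(q)\big).$$

The point z lies in the cell of ιz, so P(q) ≤ P(ιz) ≤ 0. Hence c = c(q) satisfies ‖c−z‖₁ ≤ nε ≤ r. In particular c ∈ X.

Obtain y from c by moving each coordinate towards z_i by m_i = min(|c_i−z_i|, ντ). The segment from c to y stays within distance r of z. Traversed in time τ, it has velocity in [−ν,ν]ⁿ. By Filippov's measurable selection lemma, some letter w satisfies φ_w c = y.

With q′ = δ(q,w), inequality (3) gives

$$P(q')\le\sum_i\big(|y_i-z_i|-h_i(q)+\kappa\big)=P(q)-\sum_im_i+n\kappa .$$

By minimality of P(q), we get $\sum_i m_i\le n\kappa<\nu\tau$. So m_i = |c_i−z_i| for all i, and ‖c−z‖₁ ≤ nκ.

Thus M balls of radius nκ in the norm ‖·‖₁ cover Z. Each has volume (2nκ)ⁿ/n! ≤ (6κ)ⁿ. This proves the lower bound.

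For τ ≤ 1 we have κ ≤ (exp(L)−1)τε. So the two smallness conditions hold for all sufficiently small ε, uniformly in τ, and the bound is Ω((ετ)⁻ⁿ).

**Upper bound.** This is the usual grid construction. Choose an η‑net of X, contained in X, with at most (1 + diam X/η)ⁿ points. Round to this net initially and after each letter. Summing the propagated rounding errors bounds the total error by Cη/(1−exp(−λτ)). Taking η = ε(1−exp(−λτ))/C gives O((ετ)⁻ⁿ) states. ∎

## 8. Sharpness of the hypotheses

For linear systems, Theorem 1(a) is optimal even without input preservation.

**Proposition 5.** Let f = Ax + Bu + Ev, and fix any τ, ε > 0. A countable model that is AεA bisimilar to the τ‑sampled system on ℝⁿ exists if and only if $\sup_{t\ge0}\|\exp(tA)\|<\infty$.

*Proof.* The condition is equivalent to ILS, so sufficiency follows from Theorem 1(a).

For necessity, fix a coordinate i. Put J₀(x) = x_i and $\hat J_0(q)=H(q)_i$, and define

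$$J_{k+1}(x)=\sup_u\inf_vJ_k(\varphi_{(u,v)}x),\qquad\hat J_{k+1}(q)=\sup_a\inf_b\hat J_k(g(q,a,b)).$$

By induction, $|J_k(x)-\hat J_k(q)|\le\varepsilon$ on ℛ. Indeed, the prefix ∀u∃a∀b∃v gives $\hat J_{k+1}(q)\ge J_{k+1}(x)-\varepsilon$. The prefix ∀a∃u∀v∃b gives $J_{k+1}(x)\ge\hat J_{k+1}(q)-\varepsilon$.

By linearity, J_k(x) equals (exp(kτA)x)_i plus a finite constant independent of x. So ‖exp(kτA)(x−y)‖ ≤ 2ε for all k whenever x and y are related to the same state.

By Baire's theorem, the points related to some one state are dense in a ball. Hence the matrices exp(kτA) are uniformly bounded, and so are all exp(tA) with t ≥ 0. ∎

**Input preservation is needed in the nonlinear converses.** Consider

$$\dot x=-x+\sin(u+2x),\qquad|u|\le\pi,$$

with no disturbance. It has exactly the same trajectories as the δ‑GAS system ẋ = −x + u with |u| ≤ 1. So it is forward and backward accessible.

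Without disturbances, AεA bisimilarity depends only on the sets R(τ,x). The system therefore has countable AεA‑bisimilar models of every precision, and finite ones on every interval [−b,b] with b ≥ 1. Yet it is not ILS, because the origin is an unstable equilibrium for u ≡ 0.

**Accessibility is needed.** The system ẋ = 0 has finite trackers of every precision on every bounded set, but it is not convergent.

The system ẋ = x − x³ is not ILS at 0. However, ρ(x,y) → 0 as y → x for every x ≠ 0. So every point is within ρ‑distance ε of a rational point. The sampled orbits of the rational points then form a countable (τ,ε)‑tracker.
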